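# Power-Law Quantum Annealing of an Ising Spin Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum annealing of the two-dimensional Ising spin glass is expected to leave a residual energy that falls only as an inverse power of the logarithm of the annealing time. We prove that the same annealer can reach a power law in the thermodynamic limit. The transverse field is uniform, bounded and non-negative, and its time dependence is fixed before the couplings are drawn. We also show that no schedule does better than a power law. Our schedule is not monotone. It is built from weak Landau-Zener sweeps, which use the disorder itself to address the spins. The exponent obtained is very small, and the asymptotics of the linear ramp remain open.

---

How close a glassy system can be brought to its ground state in a given time is a basic question for both statistical mechanics and optimization. In classical annealing (CA) the temperature is lowered over a time $\tau$ [1]. Huse and Fisher argued that frozen two-level systems then leave a residual energy per spin $\epsilon_{res}\sim\log^{-\zeta}\tau$, with $\zeta\le2$ [2].

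In quantum annealing (QA) the control parameter is a transverse field [3,4]. Santoro, Martoňák, Tosatti and Car compared the two methods on the two-dimensional Ising spin glass [5]. From a cascade of Landau-Zener (LZ) crossings they estimated that a linear ramp again gives a logarithm, with an exponent as large as 6. The time needed for an accuracy $\epsilon$ would then be exponential in a power of $1/\epsilon$, although the ground state of this model can be computed in polynomial time [6,7].

Later work has not removed the logarithm. The advantage seen in the Monte Carlo data of Ref. [5] was found to disappear in the continuous-time limit [8]. Logarithmic laws were obtained for random chains [9,10] and, by strong-disorder renormalization, for random ferromagnets in up to three dimensions [11]. Power laws are observed in spin glasses on hardware, but over limited windows of time [12,13]. In one dimension they can be restored by spatially inhomogeneous fields [14,15]. The general convergence theorems for QA require times that grow exponentially with the number of spins [16]. For the Sherrington-Kirkpatrick model, a recent preprint shows that disorder-independent alternating pulses approach the ground state energy, but gives no rate [17].

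The closest results to ours concern global control. Uniform pulses suffice for universal computation in suitably designed systems [18–20], and Werner has proved this for an Ising model with a non-monotone uniform transverse field [21]. There the couplings and longitudinal fields are engineered for the computation, and the running time grows with the size of the system. An annealer has neither freedom. Its couplings are the random instance, and one schedule of finite duration must serve every region of an infinite sample. The problem is a many-body version of the control of inhomogeneous ensembles [22].

We solve it in three steps. First, we state the result for the benchmark of Ref. [5] and prove a lower bound valid for all schedules. Second, we show that LZ sweeps can reverse and reshape couplings that the schedule does not know. Third, we use the reshaped couplings to make the spin glass compute, and then adopt, the ground states of its own blocks.

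**Step 1. The benchmark and the limit on any schedule.**

On an $L\times L$ periodic square lattice, with $L$ even, let

$$H(t)=H_0-\Gamma(t)\sum_xX_x,\qquad H_0=-\sum_eJ_eZ_e. \tag{1}$$

Here $X_x,Y_x,Z_x$ are Pauli matrices, and $Z_e=Z_xZ_y$ for a bond $e=xy$. The $J_e$ are independent and uniform in $(-2,2)$, as in Ref. [5]. The system starts in the state with all $X_x=1$ and follows the Schrödinger equation, with $\hbar=1$.

Fix any $\Gamma_0>0$. A *schedule* of duration $\tau$ is a piecewise continuous function $\Gamma:[0,\tau]\to[0,\Gamma_0]$ that depends neither on the couplings nor on $L$. Its residual energy is

$$\epsilon_{res}[\Gamma]=\limsup_{L\to\infty}L^{-2}\,\mathbb E\big[\langle H_0\rangle_\tau-E_{GS}\big],$$

where $E_{GS}$ is the minimum of $H_0$ and $\mathbb E$ averages over the couplings.

**Theorem.** *There are absolute constants $\alpha,c>0$ and a constant $C=C(\Gamma_0)$ such that, for all $\tau\ge1$,*

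$$c\,\tau^{-5}\le\inf_\Gamma\epsilon_{res}[\Gamma]\le C\,\tau^{-\alpha}, \tag{2}$$

*where the infimum runs over schedules of duration $\tau$.*

Below, constants may change from line to line, and "poly" denotes a polynomial of fixed degree. Distances are graph distances, and $L$ exceeds every other length.

The lower bound comes from weakly coupled spins. Let $h_x=\sum_yJ_{xy}Z_y$. Aligning each spin of the even sublattice with its field shows that

$$H_0-E_{GS}\ge\sum_{x\ \rm even}\big(|h_x|-Z_xh_x\big),$$

and every term is non-negative. Put $u=1/(32\tau)$. With probability $(u/2)^4$, a given bond at $x$ has $|J|\in[4u,5u]$ and the other three have $|J|\le u$. Then $u\le|h_x|\le8u$, so $|d\langle X_x\rangle/dt|\le16u$ and $\langle X_x\rangle_\tau\ge1/2$. The operator $Z_x\,{\rm sgn}\,h_x$ anticommutes with $X_x$, so its expectation is at most $\sqrt3/2$. The site therefore contributes at least $u/8$, and $\epsilon_{res}\ge c\tau^{-5}$.

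The rest of the paper proves the upper bound.

**Step 2. Landau-Zener control of unknown couplings.**

We call *layers* the unitaries

$$\mathsf X(\theta)=\exp\Big(i\theta\sum_xX_x\Big),\qquad \mathsf Z(g)=\exp\Big(i\sum_eg(|J_e|)\,{\rm sgn}(J_e)\,Z_e\Big),\quad |g|\le\pi .$$

A *program* is a sequence of layers, with the angles $\theta$ and functions $g$ chosen independently of the couplings. It has *resolution* $m$, a power of 2, if every $g$ is constant on the dyadic intervals of length $1/m$.

**Proposition.** *For every program of $M$ layers and resolution $m$, and every $\eta\in(0,1)$, there is a schedule of duration ${\rm poly}(M,m,1/\eta)$ whose mean final energy per spin is within $\eta$ of that produced by the program.*

We compare evolutions locally. Say that $U$ *imitates* $\bar U$ within $\eta$ on a set $S$ if $\|U^\dagger OU-\bar U^\dagger O\bar U\|\le\eta\|O\|$ for all $O$ supported on $S$. Two facts will be used.

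(i) Imitation within $\eta$ on each site of $S$ implies imitation within $2|S|\eta$ on $S$. Indeed, averaging $U\bar U^\dagger$ over conjugation by the Pauli matrices of one site changes it by at most $\eta$. Hence it lies within $|S|\eta$ of an operator commuting with everything on $S$.

(ii) For two products of unitaries, the error on $O$ is at most the sum of the errors of the factors. Each factor is tested on $O$ evolved backwards through the later *ideal* factors. This follows by telescoping.

A unitary has *range* $\rho$ if conjugation by it, or by its inverse, enlarges supports by a distance at most $\rho$.

*Resonances.* Let $\gamma=2^{1-k}$ be small and put $\delta=\gamma^2$. Divide $(0,2)$ into $2^k$ intervals of length $\gamma$, called *colors*, and label them by the vectors of $\mathbb F_2^k$. The color $c(e)$ of a bond is that of $|J_e|$. Divide $(0,8)$ into *bins* of length $\delta$.

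A *slot* is a site $x$ together with a sign pattern $\pm v$, where $v\in\{\pm1\}^4$ is indexed by the bonds at $x$. A configuration $\sigma$ *occupies* the slot if the four neighbors of $x$ have spins $\pm v$. Flipping $x$ then changes the energy by $\pm2\nu$, where

$$\nu=\Big|\sum_{e\ni x}v_eJ_e\Big|$$

is the *frequency* of the slot.

A *window* $\Lambda$ is a ball of radius $r$, an absolute constant fixed in Lemma 3. A bond is *inner* if both its ends lie in $\Lambda$. The window is *good* if its slots and the bonds touching it satisfy three conditions:

- **(G1)** $|\sum_en_eJ_e|>\gamma$ for every nonzero integer vector with $|n_e|\le4$, and every $|J_e|\ge\gamma^{1/2}$.
- **(G2)** Every frequency is at least $\gamma^3$ from the ends of its bin, and every $|J_e|$ is at least $2\delta$ from the ends of its color.
- **(G3)** The colors of these bonds are linearly independent over $\mathbb F_2$.

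Only boundedly many couplings are involved. Their nontrivial integer combinations have bounded densities, and their colors are independent and uniform. A window is therefore good with probability at least $1-C\gamma^{1/2}$.

By (G1), a bin $b$ holds the frequency of at most one slot of a good window. Let $\pi_b$ be the permutation of configurations that flips the site of that slot whenever the slot is occupied. If there is no such slot, let $\pi_b=1$. Note that $\pi_b^2=1$.

**Lemma 1.** *For a bin $b=[\nu_0,\nu_0+\delta]$ and $0<a\le1$, let $U_b$ be the evolution under the sweep*

$$\Gamma(t)=2a\,(1+\cos\varphi(t)),\qquad\varphi(t)=2\nu_0t+\delta t^2/T,\qquad0\le t\le T=a^{-9/4}.$$

*If $\Lambda$ is good, there is a sum $\Phi_b$ of real diagonal terms, each of diameter at most 4, such that $U_b$ imitates $\pi_be^{i\Phi_b}$ within $C\gamma^{-C}a^{1/4}$ on the concentric ball of radius $r-12$.*

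*Proof.* In this proof $\mathcal O(\cdot)$ may hide fixed powers of $1/\gamma$. We may assume that $a$ is below a suitable power of $\gamma$, since otherwise the claim is empty.

Let $S_{x,v}$ flip $x$ when $(\sigma_x\sigma_y)_{y\sim x}=v$, and vanish otherwise. In the interaction picture of $H_0$, the Hamiltonian is

$$V=-a\sum_{x,v}\sum_{n=-1}^1c_ne^{i\theta}S_{x,v},\qquad\theta=2t\sum_{e\ni x}v_eJ_e+n\varphi,$$

with $c_0=2$ and $c_{\pm1}=1$. Write $V=V_{out}+V_{res}+V_{nr}$. The first part contains the sites outside $\Lambda$. The second contains the terms in $\Lambda$ for which $\dot\theta$ vanishes at some time; there are two if $b$ holds a slot, and none otherwise. The remaining terms have $|\dot\theta|\ge2\gamma^3$, by (G1) and (G2).

The operator $G=a\sum_{nr}c_ne^{i\theta}S_{x,v}/\dot\theta$ is anti-Hermitian, with $G=\mathcal O(a)$ and $i\dot G=V_{nr}+\mathcal O(a/T)$. Transforming the state by $e^{-G}$ costs $\mathcal O(a)$ at the two ends of the sweep, and gives the Hamiltonian

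$$\tilde H=V_{res}+V_2+V_\partial+\mathcal O(a^3),$$

$$V_2=[V_{res}+\tfrac12V_{nr},G],\qquad V_\partial=V_{out}+[V_{out},G].$$

The remainder is uniform in $L$, because only boundedly many terms of $V$ fail to commute with $G$. The part $V_\partial$ acts trivially on the ball of radius $r-2$.

Flip operators commute unless their sites are equal or adjacent. So $V_2$ is a sum of boundedly many terms $a^2f(t)e^{i\psi}SS'$ on such pairs of sites. Here $\psi=\Omega t+n\varphi$ with $|n|\le2$, and $f$ is a constant multiple of some $1/\dot\theta$. The number $\Omega$ is the energy change under $SS'$. It is zero for equal sites, and twice a signed sum of six couplings for adjacent sites.

Let $D(t)$ collect the terms with equal sites and $n=0$; these are diagonal. Put $B(t)=\int_0^t(V_2-D)$. Van der Corput's lemma [23] bounds $\int fe^{i\psi}$ by $C(\sup|f|+{\rm Var}f)$ times either $1/\min|\dot\psi|$, for monotone $\dot\psi$, or $1/\min|\ddot\psi|^{1/2}$. There are two cases.

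- *The bin holds a slot, of frequency $\nu$.* Then $\dot\psi$ is within $4\delta$ of $\Omega+2n\nu$. For each term of $V_2-D$ this is twice a nontrivial combination of couplings, since a vector with six nonzero entries cannot cancel one with four. By (G1), $|\dot\psi|\ge\gamma$. Thus $B=\mathcal O(a^2)$, while $\tilde H-V_\partial=\mathcal O(a)$.
- *The bin holds no slot.* We use the first bound for $n=0$ and the second for $n\ne0$. Thus $B=\mathcal O(a^2T^{1/2})$, while $\tilde H-V_\partial=\mathcal O(a^2)$.

We compare $\tilde H$ with $H_{id}=V_{res}+D$. The evolution under $H_{id}$ is a commuting product of diagonal factors of diameter at most 2 and one unitary on the ball of radius 2 around the resonant site. Take $O$ of norm 1 on the ball of radius $r-12$, and let $O(t)$ be $O$ evolved backwards from time $T$ under $H_{id}$. Both $O(t)$ and $[B,O(t)]$ are supported within radius $r-2$, so they commute with $V_\partial$. If $\tilde U$ is generated by $\tilde H$, then

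$$\frac d{dt}\,\tilde U^\dagger O(t)\tilde U=i\,\tilde U^\dagger[\dot B,O(t)]\tilde U+\mathcal O(a^3).$$

Integration by parts bounds the total change by

$$C\sup\|B\|\Big(1+T\sup\big(\|\tilde H-V_\partial\|+\|H_{id}\|\big)\Big)+\mathcal O(a^3T).$$

This is $\mathcal O(a^{3/4})$ in the first case and $\mathcal O(a^{5/8})$ in the second.

It remains to solve $H_{id}$, which conserves every spin except the resonant one. If the slot is absent or unoccupied, the evolution is diagonal. If it is occupied, the rotating frame gives an LZ problem with coupling $a$ and detuning $\Delta=2\nu-\dot\varphi+\mathcal O(a^2)$. We have $\dot\Delta=-(2\delta/T)(1+\mathcal O(a^2))$ and $\ddot\Delta=\mathcal O(a^2/T^2)$. By (G2), $\Delta$ starts above $\gamma^3$ and ends below $-\gamma^3$.

With gap $\omega=(4a^2+\Delta^2)^{1/2}$, the adiabatic theorem [24] bounds the transition amplitude by a constant times

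$$\sum_{t=0,T}\frac{|\dot\Delta|}{\omega^2}+\int_0^T\Big(\frac{|\ddot\Delta|}{\omega^2}+\frac{\dot\Delta^2}{\omega^3}\Big)dt=\mathcal O\Big(\frac1{a^2T}\Big)=\mathcal O(a^{1/4}).$$

At both ends the eigenvectors are within $\mathcal O(a)$ of the two spin states, and the sweep exchanges them. So the spin flips, with a phase that depends only on the ball of radius 2 around it. Restoring the factor $e^{-iH_0T}$ adds diagonal terms of diameter at most 2. ∎

A sweep flips a spin only for particular states of its neighbors, and it adds phases that we do not know. We remove the first defect with group commutators, in the spirit of Barrington [25].

**Lemma 2.** *For each color $c$ there are two words $F_c^\pm$ in the letters $\pi_b$, of length $O(\delta^{-4})$ and independent of the couplings, that act as follows in every good window. If an inner bond $xy$ has color $c$, then $F_c^+$ flips one of $x,y$ and $F_c^-$ flips the other. The choice depends only on the six spins adjacent to the pair. If no inner bond has color $c$, both words are the identity.*

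*Proof.* Consider two unordered pairs $\{\{b_1,b_2\},\{b_3,b_4\}\}$ made of four distinct bins. Say that this quadruple *fits* a number $j$ if, in each pair, the half-sum or the absolute half-difference of the bin centers is within $\delta$ of $j$. Write $\pi_i=\pi_{b_i}$ and $[g,h]=ghg^{-1}h^{-1}$, and define the 60-letter word

$$\mathcal W=(Ws)^3s^{-3}=W\,(sWs^{-1})\,(s^2Ws^{-2}),$$

$$W=\big[[\pi_1,\pi_3],[\pi_2,\pi_4]\big],\qquad s=\pi_1\pi_2 .$$

We evaluate $\mathcal W$ for a quadruple that fits some $j$. If a bin holds no slot, then $W=1$ and $\mathcal W=1$.

Otherwise, a signed sum of the four frequencies has modulus at most $6\delta<\gamma$. By (G1), the corresponding signed sum of the four patterns vanishes on every bond. No site can carry exactly one of the slots, since cancelling its four bonds would need four further slots. If all four slots lie on one site, the letters commute and $\mathcal W=1$.

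In the remaining case, two slots lie on a site $x$ and two on a site $y$. The signed sum of the two patterns at $x$ is nonzero, and it is supported on the bonds shared with $y$. So $e=xy$ is an inner bond, and at each end the two patterns, with suitable overall signs, differ only on $e$. We call such a set of four slots a *square* of $e$.

Fix all spins except $x$ and $y$. Either both letters at $x$ act trivially, or one flips $x$ when $\sigma_y=1$ and the other when $\sigma_y=-1$. The same holds at $y$. If the letters at either site are trivial, then $\mathcal W=1$. If not, we call the square *active*. Its letters are then the transpositions $(12),(23),(34),(41)$ of the four states of the pair, numbered cyclically. There are three possibilities.

- If $\pi_1$ and $\pi_3$ act on the same site, they commute and $\mathcal W=1$.
- If $\pi_1$ and $\pi_4$ act on the same site, then $s$ is a 3-cycle. The element $W$ lies in the Klein four-group, whose three nontrivial elements are permuted cyclically by $s$ and have product 1. So $\mathcal W=1$.
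- If $\pi_1$ and $\pi_2$ act on the same site, we may take $\pi_1=(12)$, $\pi_3=(23)$, $\pi_2=(34)$, $\pi_4=(41)$. Then $W=[(132),(143)]=(14)(23)=\pi_3\pi_4$. This commutes with $s$, so $\mathcal W=\pi_3\pi_4$.

Thus $\mathcal W$ acts only when its bins form an active square, paired by site. It then flips the site of $b_3$ and $b_4$.

The two frequencies of a square at $x$ are $|h\pm J_e|$, where $h$ is a signed sum of the other three couplings at $x$. Their half-sum and half-difference are $|h|$ and $|J_e|$, in some order. At $y$ they are $|h'|$ and $|J_e|$. So the square, paired by site, fits $|J_e|$. By (G1) the numbers $|h|,|h'|,|J_e|$ are more than $\gamma$ apart, so any $j$ that the square fits is within $3\delta/2$ of $|J_e|$. By (G2), that $j$ has color $c(e)$.

Let $F_c^\pm$ be the product of the words $\mathcal W$ over all quadruples that fit some $j$ of color $c$. The pair containing the lowest bin is taken as $\{b_3,b_4\}$ in $F_c^+$, and as $\{b_1,b_2\}$ in $F_c^-$. By (G3), at most one inner bond has color $c$. Exactly one of its 16 squares is active, and which one is decided by the six adjacent spins. ∎

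We now cancel the unknown phases by Eulerian decoupling [26]. The decoupling group is supplied by the colors.

**Lemma 3.** *For any real numbers $s_c$ with $|s_c|\le t_0=2/\gamma$, there is a schedule of duration ${\rm poly}(1/\gamma)$ that imitates*

$$\exp\Big(4i\sum_es_{c(e)}J_eZ_e\Big) \tag{3}$$

*within $\gamma^{1/2}$ on the center of every good window.*

*Proof.* The schedule consists of sweeps and of pauses at $\Gamma=0$. Fix a good window. We first analyze the ideal sequence, in which each sweep is replaced by $\pi_be^{i\Phi_b}$.

For $j=1,\dots,k$, let $\mathcal E_j$ apply $F_c^+$ and then $F_c^-$ for each color with $c_j=1$. This flips both ends of every inner bond whose color has $j$-th bit 1.

Let $\mathcal L(s)$ apply, for each color in turn, the words $F_c^+,F_c^-,F_c^+,F_c^-$. They are followed respectively by pauses of length $t_0-s_c,\ t_0+s_c,\ t_0-s_c,\ t_0+s_c$. If $e=xy$ is the inner bond of color $c$, the pair visits its four states and returns. With superscripts denoting flips, the classical energies obey

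$$E(\sigma)+E(\sigma^{xy})-E(\sigma^x)-E(\sigma^y)=-4J_e\sigma_x\sigma_y .$$

If there is no such bond, $s_c$ drops out. Hence $\mathcal L(s)$ equals $\mathcal L(0)$ times the operator (3) restricted to inner bonds.

Form the directed graph on $\mathbb F_2^k$ with one arc for each bit flip and one loop at each vertex. It has an Euler circuit starting at 0. Follow that circuit, applying $\mathcal E_j$ on each arc that flips bit $j$. Apply $\mathcal L(s)$ on the loop at 0, and $\mathcal L(0)$ on the other loops. This takes ${\rm poly}(1/\gamma)$ sweeps and pauses.

At every moment, the accumulated permutation is a product of three factors: a fixed set of spin flips, one conditional flip of a pair, and at most 60 letters. Its range is therefore at most $\rho_0=123$. Any stretch of the sequence is thus a permutation of range at most $2\rho_0$ times a phase, and the phase is a sum of terms of diameter at most $\rho=4+4\rho_0$. In particular, *every stretch has range at most $2\rho$, however long it is*. These numbers do not depend on $r$, and we now fix $r=2\rho+12$.

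At the vertex $u$, an initial configuration $\sigma$ has become $u\cdot\sigma$. This is obtained by flipping both ends of each inner bond with $u\cdot c(e)=1$. Let $\Psi$ be the sum of the phase functions of $\mathcal E_1,\dots,\mathcal E_k$ and $\mathcal L(0)$. Each of these operations starts once from every vertex, so the total unwanted phase is $\sum_u\Psi(u\cdot\sigma)$.

Expand $\Psi$ in monomials $\prod_{x\in\mathcal A}\sigma_x$, with $\mathcal A$ of diameter at most $\rho$. Under $u$, a monomial is multiplied by $(-1)^{u\cdot\sum c(e)}$, where the sum runs over the inner bonds with exactly one end in $\mathcal A$. If $\mathcal A$ meets $\Lambda$, there is such a bond, and the sum is nonzero by (G3). The monomial then cancels on summing over $u$. So the unwanted phase is supported outside $\Lambda$, and the ideal sequence acts on the center exactly as (3).

Finally we apply fact (ii). An operator at the center, evolved backwards through the ideal sequence, never leaves the ball of radius $2\rho=r-12$. By Lemma 1 the total error is at most ${\rm poly}(1/\gamma)\,a^{1/4}$. It suffices to take $a\le\Gamma_0/4$ equal to a small constant times a high power of $\gamma$. ∎

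The bound on the range is essential. The schedule lasts long enough for its light cone to contain many bad windows, yet these do not affect the center of a good one.

*Proof of the Proposition.* Take $\gamma\le1/m$. For a layer $\mathsf Z(g)$, use Lemma 3 with $s_c=g(j_c)/(4j_c)$, where $j_c$ is the midpoint of color $c$. Since $|J_e|\ge\gamma^{1/2}$, the error on the center of a good window is at most $C\gamma^{1/2}$.

Split a layer $\mathsf X(\theta)$, with $0\le\theta\le2\pi$, into $n$ equal rotations. For each one, apply the field $\Gamma_0$ for a time $s=\theta/(n\Gamma_0)$. Then imitate $e^{isH_0}$ by Lemma 3, with all $s_c=-s/4$. In the interaction picture each $X_x$ changes by a local operator of norm $O(s)$ during the kick. Duhamel's formula therefore gives an error at most $C(n^{-2}+\gamma^{1/2})$ on the center of a good window.

The ideal layers have range at most 1, and the rotations have range 0. So a bond operator $Z_e$ stays on $O(M^2)$ sites. With probability at least $1-CM^2\gamma^{1/2}$, all of these are centers of good windows. Facts (i) and (ii) then bound the error in $\langle Z_e\rangle$ by $CM^3n(n^{-2}+\gamma^{1/2})$. Choose $n=\lceil CM^3/\eta\rceil$, and then $\gamma$ of order $\min(1/m,n^{-4})$. ∎

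**Step 3. Power-law decay of the residual energy.**

Let $\ell$ be a large power of 2. We construct a program of length and resolution ${\rm poly}(\ell)$ whose residual energy is at most $C/\ell$. A program has no access to coordinates, so we let rare pairs of bonds define local frames.

Choose $2N$ disjoint dyadic intervals $I_\kappa,I'_\kappa\subset(0,2)$, each of length $2p$, with *labels* $\kappa=1,\dots,N$. Also choose a large length $R$. The values of $N,p,R$ are fixed at the end.

A bond is *special* if $|J_e|$ lies in one of these intervals. A *contact* of label $\kappa$ is an $I_\kappa$-bond and an $I_\kappa'$-bond meeting at a site $x$. It is an *anchor* if the two bonds are perpendicular. An anchor defines axes $\hat e_1,\hat e_2$ and a *box* of sites $x+z$, with $|z_1|,|z_2|\le R$ in those axes. A contact is *sound* if there is no further special bond within distance 10, and no other contact of its label within distance $10R$.

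**Lemma 4.** *Fix a label. Either of the gates*

$$e^{i\theta X_{x+z}},\qquad \exp\big(ig(|J_e|)\,{\rm sgn}(J_e)Z_e\big),$$

*at a prescribed site or bond of the box, can be applied at all sound anchors of that label by a program of length ${\rm poly}(R)$. Any further action of the program is confined to distance $3R$ from the unsound contacts of the label. Its resolution is that needed for $g$ and for the intervals.*

*Proof.* We identify sets of sites with $\mathbb F_2$-valued functions, and let $A$ be the adjacency matrix modulo 2. A program *marks* $f$ if it equals $\prod_{x\in f}X_x$ up to a phase. It *tests* $f$ if it equals, up to a phase, a product of Pauli matrices that anticommutes with $X_x$ exactly for $x\in f$. Programs can be inverted at no extra length. We use three rules.

(a) Let $u(x)$ be the parity of the number of $I_\kappa$-bonds at $x$, and define $u'$ likewise from $I_\kappa'$. The layer $\mathsf Z(\frac\pi21_{I_\kappa})$ tests $u$, and similarly for $u'$.

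(b) Conjugation by a test of $f$ turns $\mathsf X(\theta)$ into $\exp(i\theta\sum_x(-1)^{f(x)}X_x)$. Let $h$ be a pointwise Boolean function of at most three tested sets. Expanding $h$ in characters gives $\exp(i\theta\sum_xh(x)X_x)$ with a bounded number of calls to the tests. For $\theta=\pi/2$ this marks $h$.

(c) As in Raussendorf's scheme [19], we transport Pauli operators with a uniform Clifford map. Conjugation by $Q=\mathsf X(\pi/4)\mathsf Z(\pi/4)$ acts on the exponents $(\xi,\zeta)$ of $X^\xi Z^\zeta$ by the matrix

$$\mathsf M=\begin{pmatrix}1+A&1\\A&1\end{pmatrix},\qquad\mathsf M^2=A\mathsf M+1 .$$

So conjugating a mark of $f$ by $Q^n$ gives a test of $q_n(A)f$, where $q_0=0$, $q_1=A$ and $q_{n+1}=Aq_n+q_{n-1}$. The polynomial $q_n={\rm tr}\,\mathsf M^n$ is monic of degree $n$ for $n\ge1$, and $q_{2n}=q_n^2$ modulo 2.

These rules mark in succession the following sets, where products are pointwise:

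$$h_0=uu',\qquad h_1=u\,(Ah_0),\qquad h_2=u'(Ah_0),\qquad f_{11}=(1+u)(Ah_1)(Ah_2),$$

$$f_{10}=u\,(Af_{11}),\qquad f_{01}=u'(Af_{11}),\qquad f_{00}=u\,(Af_{10}).$$

Near a sound contact, $h_0$ is its site $x$, while $h_1$ and $h_2$ are the far ends of its two bonds. If the bonds are collinear, all four sets $f_z$ are empty there. If they are perpendicular, $f_z$ is the single site $x+z$, for each $z\in\{0,1\}^2$.

For a power of two $n\ge2$ and a unit vector $\hat e=\pm\hat e_i$, define

$$f_{z+n\hat e}=\big(q_n(A)f_z\big)\big(q_{n-1}(A)f_{z+\hat e}\big). \tag{4}$$

Since $q_n=A^n$, the first factor near a sound anchor consists of the four sites $x+z\pm n\hat e_i$. The second factor is supported within distance $n-1$ of $x+z+\hat e$, which excludes three of them. It equals 1 at the fourth, because only the leading term of $q_{n-1}$ reaches that site, along a single path. So (4) is the single site $x+z+n\hat e$.

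To reach a coordinate value $m\ge2$, use the largest power of two $n\le m$. Negative values follow from the reflection $m\to1-m$. The recursion has depth $O(\log R)$. Each level multiplies the length by a constant and adds $O(R)$, so the total length is ${\rm poly}(R)$.

Following the first factor in (4) shows that, for all couplings, $f_z$ lies within distance $2R+O(1)$ of the contacts. Both factors in (4) lie within distance $4R$ of them. A sound contact therefore never interferes with another.

Rule (b) now gives the site gate. For the bond gate, note that conjugation by a mark of $f$ reverses the sign of $g$ on the bonds with exactly one end in $f$. Four conjugated layers $\mathsf Z(\pm g/4)$ thus restrict $\mathsf Z(g)$ to the bonds that leave both $f_z$ and $f_{z'}$. For adjacent $z,z'$, this is the prescribed bond. ∎

Fix a spanning tree of the box in which $x$ is a leaf and some vertex has degree at least 3. To analyze one anchor, we use the gauge in which all couplings on its tree are positive. The gauge transformation is a product of $X$ operators, so it changes neither the initial state nor the form of the layers. Let $x'$ be the tree neighbor of $x$. On the other sites of the box, define logical qubits by

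$$\bar X_y=X_y,\qquad\bar Z_y=Z_yZ_{x'} .$$

Bits are stored in the eigenbasis of $X_y$, with $X_y=1$ standing for 0.

**Lemma 5.** *At a sound anchor with $X_x=1$, each of the following takes ${\rm poly}(R)$ gates of Lemma 4 and preserves $X_x=1$:*

- *any gate on one or two logical qubits;*
- *a query that flips a logical bit if $J_e<0$, or if $|J_e|$ lies in a given union of dyadic intervals, for any bond $e$ of the box not touching $x$ or $x'$.*

*Proof.* The mechanism is the universality of matchgates on branching graphs [27]. Call a Pauli product *available* if we can apply the rotations it generates. Each $X_y$ is available, and so is $Z_e$ on each tree bond. If $P$ and $P'$ are available and anticommute, conjugation by $e^{i\pi P'/4}$ makes $iPP'$ available.

On a tree bond we thus have $e^{i\pi(ZZ+YY)/4}$, which exchanges the two operators $X$. Take a vertex 0 with tree neighbors $1,2,3$. From $X_0$ we obtain $Y_0Z_1Z_2Z_3$, and site rotations turn this into $Z_0Y_1Y_2Z_3$. These two anticommute, and their product is proportional to $X_0X_1X_2$. Using the exchanges, $X_xX_yX_{y'}$ is available for any two other sites $y,y'$.

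When $X_x=1$, this operator acts as $X_yX_{y'}$. We therefore have the swap $e^{i\pi(XX+YY+ZZ)/4}$ on every tree bond not touching $x$. Swaps make $Z_yZ_{y'}$ available for all $y,y'\ne x$. The rotations generated by $\bar X_y$, $\bar Z_y$ and $\bar Z_y\bar Z_{y'}$ give every gate on two logical qubits in a bounded number of steps.

For a query, conjugate the bond gate by a logical Clifford circuit that sends $Z_e$ to $\bar Z_y$. The choice $g=\frac\pi21_S$ flips the bit $y$ exactly when $|J_e|\in S$. The choice $g=\pi/4$, followed by $e^{-i\pi\bar Z_y/4}$, flips it exactly when $J_e<0$. ∎

*The program.* We divide the lattice into blocks, as in classical approximation schemes [28]. The ground state of a planar Ising model without fields and with integer couplings can be found in polynomial time [6,7]. By Bennett's construction [29], this can be done reversibly for an $\ell\times\ell$ block with ${\rm poly}(\ell)$ gates and bits.

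The *workspace* of an anchor is the ball of radius $w$ around it. We take $w={\rm poly}(\ell)\ge2\ell$ large enough to hold this computation and a counter of $\ell$ bits, and we assume $R\ge20w$. The workspace is *clean* if $X_y=1$ throughout it.

Each anchor tiles its box with $\ell\times\ell$ blocks, each having a fixed root site $y_0$. The anchor $x$ *owns* a block if

$$4w\le d(x,y_0)\le R/4,\qquad d(\tilde x,y_0)>d(x,y_0)+4w\ \text{ for every other anchor }\tilde x . \tag{5}$$

Blocks have diameter at most $w$. By the triangle inequality, owned blocks are disjoint from each other and from all workspaces.

The program has one round for each label, in increasing order. In its round, an anchor treats in turn each block satisfying the first condition of (5):

1. It decides ownership by counting, through queries, the other anchors that violate (5). All their bonds lie in the box. For a sound anchor none of these bonds touches $x$ or $x'$.
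2. It reads the couplings of the block to accuracy $1/\ell$. It computes a ground state $\sigma$ for the rounded couplings, with free boundaries.
3. If it owns the block, it applies $\exp(i\frac\pi4\sigma_y\sigma_{y_0}Y_yZ_{y_0})$ for every other site $y$ of the block. This takes an untouched block to a superposition of $\sigma$ and $-\sigma$.
4. It undoes the computations of items 1 and 2.

By Lemmas 4 and 5, the program has length ${\rm poly}(\ell,N,R)$. A sound anchor with a clean workspace acts as a unitary on its owned blocks alone.

*Faults.* An unsound contact may corrupt a workspace, whose anchor may corrupt another in a later round. Call a contact *faulty* if it is the last member of a chain of contacts $x_1,\dots,x_n$, with $n\ge1$, in which $x_1$ is unsound, the labels strictly increase, and $d(x_i,x_{i+1})\le4R$.

By induction on the label, an anchor that is not faulty finds its workspace clean. Indeed, every earlier contact that can reach this workspace is itself not faulty, and so has acted on owned blocks only. Suppose now that a site lies in an owned block and is farther than $4R$ from all faulty contacts. Then its block is acted on exactly once and ends in $\pm\sigma$. We call such a block *solved*.

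*Coverage.* Put $\lambda=Np^2R^2$, and fix a site $y$. We first bound the probability of a faulty contact within distance $4R$ of $y$. The corresponding chain starts within distance $4NR$ of $y$, and it can start in two ways.

- The contact $x_1$ has a further special bond within distance 10. A union bound over the ball of radius $4NR$ gives a probability at most $C(NR)^2\cdot Np^2\cdot Np=CN^3\lambda p$.
- The contact $x_1$ has a second, bond-disjoint contact of its label within distance $10R$. Contacts of different labels use different bonds, so the expected number of such chains is at most

$$CR^2p^2\sum_{n\ge1}\binom Nn(CR^2p^2)^n\le C\lambda e^{C\lambda}/N .$$

Next let $d_1\le d_2$ be the distances from $y$ to the two nearest anchors. If $5w\le d_1\le R/5$ and $d_2>d_1+6w$, then the nearest anchor owns the block containing $y$. These conditions can fail in three ways.

- The event $d_1>R/5$ has probability at most $e^{-c\lambda}$. The ball of radius $R/5$ contains $cR^2$ disjoint pairs of perpendicular adjacent bonds, and each is an anchor with probability at least $Np^2$.
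- The event $d_1<5w$ has probability at most $C\lambda w^2/R^2$.
- If $d_1\le R/5$ and $d_2\le d_1+6w$, there are two anchors at nearly equal distance from $y$. If they share a bond they are unsound, a case already counted. Otherwise there are $O(R^3w)$ possible placements, giving a probability at most $C\lambda^2w/R$.

Altogether, for $\lambda\ge1$, the site $y$ lies outside the solved blocks with probability at most

$$e^{-c\lambda}+C\Big(\frac{\lambda e^{C\lambda}}N+N^3\lambda p+\frac{\lambda^2w}R\Big). \tag{6}$$

We choose the parameters in order. Take $\lambda_0=C\log\ell$, so that the first term is at most $1/\ell$ for $\lambda\ge\lambda_0$. Take $N={\rm poly}(\ell)$ so that the second term is at most $1/\ell$ for $\lambda\le4\lambda_0$. For any $R$, let $p$ be a power of $1/2$ with $\lambda_0\le\lambda\le4\lambda_0$, so that $p=\sqrt{\lambda/N}/R$. Finally, take $R={\rm poly}(\ell)$ so large that the last two terms are at most $1/\ell$ and $2Np\le1$. Then (6) is at most $C/\ell$. The program has length and resolution ${\rm poly}(\ell)$, and for large $\ell$ the counter does not overflow.

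*Energy.* Let $n_{out}$ be the number of bonds not contained in a solved block. By (6), and since a block has $4\ell$ boundary bonds, $\mathbb E\,n_{out}\le CL^2/\ell$. Let $E_B$ be the minimum energy of a solved block $B$ with free boundaries. Rounding the couplings raises the energy attained in $B$ by at most $4\ell$. Hence

$$E_{GS}\ge\sum_BE_B-2n_{out},\qquad\langle H_0\rangle\le\sum_B(E_B+4\ell)+2n_{out}.$$

The program thus leaves a mean residual energy of at most $C/\ell$ per spin.

The Proposition, with $\eta=1/\ell$, converts the program into a schedule. This has residual energy at most $C/\ell$ and duration at most $C\ell^{1/\alpha}$, for an absolute $\alpha>0$. Given $\tau$, we take the largest admissible $\ell$ and fill the remaining time with $\Gamma=0$, which conserves $H_0$. Bounded values of $\tau$ are covered by enlarging $C$. This completes the proof of (2). ∎

We conclude that an energy within $\epsilon$ per spin of the ground state can be reached in a time polynomial in $1/\epsilon$, independently of the size of the sample. A logarithmic law with exponent $\zeta$ requires instead a time $\exp(c\,\epsilon^{-1/\zeta})$. Our bound is therefore asymptotically below the Huse-Fisher law for CA, below the LZ estimate of Ref. [5], and below every other inverse power of $\log\tau$.

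The result has clear limits. We have not optimized $\alpha$ or the constants, and the schedule is far too long for practical use. It gives no advantage over the classical matching algorithm, which it runs internally. It also leaves untouched the prediction of Ref. [5] for a linear ramp. What it shows is that a logarithm found for that ramp must be due to the schedule, since it is not imposed by the Hamiltonian (1) or by its gapless classical spectrum.

In summary, the best residual energy of quantum annealing for the two-dimensional Ising spin glass lies between two powers of the annealing time, even with a single uniform field and no knowledge of the couplings. The optimal exponent, and whether a monotone schedule can reach a power law, remain open.
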